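\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem*{Que*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sturm Bounds and Integrality for Weil Representations]{A Level-Free Sturm Bound and Integrality of Fourier Coefficients for Weil Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

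\begin{abstract}
We prove a Sturm bound for modular forms for the Weil representation that is independent of the level and holds at every prime, including those dividing the level. It implies that a weakly holomorphic form of weight $k\leq -3/2$ with integral principal part has only integral Fourier coefficients, provided that the discriminant form is generated by $2-2k$ elements. For every even $k<0$, one more generator allows arbitrarily large denominators. The theorem covers the inputs of Borcherds products on all lattices of signature $(2,n)$, $n\geq 5$, that split a hyperbolic plane. We prove the same integrality for Zhang's spaces with $\epsilon$-condition, for all of his levels $N>1$ and all weights $k\leq 0$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $D$ be a discriminant form with Weil representation $\rho_D$, and let $F=\sum c(\gamma,n)q^ne_\gamma$ be a weakly holomorphic modular form of type $\rho_D$ and weight $k<0$. Then $F$ is determined by its principal part, the sum of the terms with $n<0$. Suppose that the principal part is integral. By a theorem of McGraw \cite{McG}, all $c(\gamma,n)$ are rational with a common denominator. This paper is concerned with deciding when that denominator is $1$.

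The problem comes from Borcherds products \cite{Bo98}, where the principal part gives the divisor, $c(0,0)/2$ is the weight, and the coefficients appear as exponents. In the work of Kim and Lee \cite{KL} and of Kim, Lee and Zhang \cite{KLZ}, these exponents are root multiplicities of generalized Kac--Moody superalgebras, so they are required to be integers. Extending results of Bruinier and Bundschuh \cite{BB}, Zhang \cite{Zh} described the relevant forms by scalar-valued forms with $\epsilon$-condition, constructed canonical bases of \emph{reduced} forms, and proved Zagier duality for them. He asked whether the reduced forms are always integral, and showed how to test this by computation for one level and weight at a time.

A prime $p$ can occur in the denominator of $F$ only if there is a nonzero form of weight $k$ that is holomorphic modulo $p$. What is needed is therefore a version of Sturm's theorem \cite{St} that does not depend on the level. If $p\nmid |D|$, Sturm's argument gives the bound $k/12$. If $p$ divides $|D|$, the matrices of $\rho_D$ are not $p$-integral, and the bound $k/12$ is false. The closest earlier result known to us is due to Sun, Wang and Williams \cite[Theorem 16.1 and Remark 16.3]{SWW}. They proved an integrality theorem for weakly holomorphic Jacobi forms of weight at most $0$ with integral singular coefficients; weight $0$ corresponds to lattices that split two hyperbolic planes. They also gave a counterexample of weight $10$ and index $3E_8(2)$.

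Our first result is a Sturm bound at all primes (Theorem \ref{Sturm}). Suppose that the $p$-part of $D$ is the discriminant form of an isotropic $p$-adic lattice of rank $r$. Then a $p$-integral form of weight $k$ that is nonzero modulo $p$ has a coefficient $c(\gamma,n)$ prime to $p$ with
\[n\leq \frac1{12}\left(k-1+\frac r2\right),\]
and the inequality is strict if $r\geq3$.

Our second result is the integrality theorem (Theorem \ref{Integrality}). If $k\leq -3/2$ and $D$ is generated by $2-2k$ elements, then an integral principal part forces all coefficients to be integral. There is no condition on the level or on the space of obstructions. For Borcherds products on lattices of signature $(2,n)$, $n\geq5$, one hyperbolic plane is therefore enough, and for Jacobi forms whose index has rank at least $5$ the theorem reaches weight $1$. These ranges are optimal. For each even $k<0$, the denominators are unbounded as soon as $3-2k$ generators are allowed (Theorem \ref{Sharp}). In particular, the statement fails without a hyperbolic plane, and it fails for Jacobi forms of weight $2$.

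Finally we treat Zhang's spaces, including the weight $0$ needed for Hilbert modular surfaces (Theorem \ref{Epsilon}). The denominator of a reduced form of weight $k\leq0$ is exactly that of its principal part. So his question has an affirmative answer in weight $k\leq 0$ whenever there are no obstructions, and in general it is equivalent to a condition on finitely many cusp forms.

We do not determine the levels at which that last condition holds, so we do not settle Zhang's question in full. Also, in the weights $-1$ and $-1/2$ the general theorem needs either fewer generators or an isotropy hypothesis.

The proof has two steps. Multiplication by unary theta series reduces the Sturm bound to the case where the $p$-part of $D$ is a scaled hyperbolic plane. This is a form of restricting Jacobi forms to torsion points \cite[Theorem 1.3]{EZ}, which Richter and Westerholt-Raum \cite{RW} used for Sturm bounds. In the remaining case, a modular form is a function on the $p^a$-torsion of the universal elliptic curve. In characteristic $p$ such a function may be nilpotent, so that Sturm's norm argument gives nothing. We show that it then yields a function on the $p^{a-1}$-torsion whose weight is no larger and whose order of vanishing is no smaller.

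The paper is arranged as follows. Section 1 fixes notation. Section 2 treats the hyperbolic plane, and Section 3 proves the Sturm bound. In Section 4 we deduce the integrality theorem and its corollaries. Section 5 deals with the $\epsilon$-condition and reduced modular forms. In the last section we construct forms with large denominators.

\section{Preliminaries}

\noindent
We recall what we need about discriminant forms and modular forms. General references are \cite{Bo98} and \cite{Sch}.

A discriminant form is a finite abelian group $D$ with a nondegenerate quadratic form $Q\colon D\to\Q/\Z$. It can be written as $L'/L$ for an even lattice $L$, whose signature modulo $8$ is denoted by $\sign(D)$. We write $D_p$ for the $p$-part of $D$, and $D^*$ for $D$ with the form $-Q$. Put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. The Weil representation of $\mathrm{Mp}_2(\Z)$ on $\C[D]$ is given on the standard generators by
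\[\rho_D(T)e_\gamma=e(Q(\gamma))e_\gamma,\qquad
\rho_D(S)e_\gamma=\frac{e(-\sign(D)/8)}{\sqrt{|D|}}\sum_{\beta\in D}e(-(\beta,\gamma))e_\beta.\]
We have $\rho_{A\oplus B}=\rho_A\otimes\rho_B$ and $\rho_{D^*}=\overline{\rho_D}$. We shall use three standard facts.
\begin{itemize}
\item[(W1)] If $\sign(D)$ is even and $D$ has level $N$, then $\rho_D$ factors through $\SL_2(\Z/N\Z)$. By Milgram's formula, its matrices have entries in $\Z[e(1/N),1/|D|]$.
\item[(W2)] The linear form $\sum v_{a,a'}e_{a,a'}\mapsto\sum_a v_{a,a}$ on $\C[A\oplus A^*]$ is invariant.
\item[(W3)] If $H\subset\tilde D$ is an isotropic subgroup and $D=H^\perp/H$, then $e_{\gamma+H}\mapsto\sum_{h\in H}e_{\gamma+h}$ intertwines $\rho_D$ with $\rho_{\tilde D}$. We call this map the \emph{pullback}.
\end{itemize}

For $k\in\frac12\Z$, let $\mathcal A(k,\rho_D)$ be the space of weakly holomorphic modular forms of weight $k$ and type $\rho_D$, and $\mathcal M(k,\rho_D)$ the subspace of holomorphic ones. They are zero unless $2k\equiv\sign(D)\bmod 2$. We write
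\[F=\sum_{\gamma\in D}F_\gamma e_\gamma,\qquad F_\gamma=\sum_{n\in Q(\gamma)+\Z}c(\gamma,n)q^n.\]
If $D=A\oplus B$ and $b\in B$, we put $F_{\bullet,b}=\sum_{a\in A}F_{a,b}e_a$.

\begin{Lem}\label{Rational}
Assume $\mathcal M(k,\rho_D)=0$. If $F\in\mathcal A(k,\rho_D)$ has rational principal part, then its coefficients are rational with bounded denominator.
\end{Lem}
\begin{proof}
Choose $m$ such that $\Delta^mF$ is holomorphic. By McGraw \cite{McG}, the space $\mathcal M(k+12m,\rho_D)$ has a basis $\{G_i\}$ with integral coefficients. Write $F=\sum\lambda_iG_i/\Delta^m$. The principal parts of the $G_i/\Delta^m$ are integral, and they are linearly independent by the assumption. Hence all $\lambda_i$ are rational.
\end{proof}

From now on $p$ is a prime. An \emph{even $\Z_p$-lattice} is a free $\Z_p$-module $\Lambda$ of finite rank with a nondegenerate quadratic form $Q\colon\Lambda\to\Z_p$. It is \emph{isotropic} if $Q$ vanishes at a nonzero vector.

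\begin{Def}
An integer $r$ is \emph{admissible} for $D$ at $p$ if $D_p\cong\Lambda'/\Lambda$ for an isotropic even $\Z_p$-lattice $\Lambda$ of rank $r$.
\end{Def}

\begin{Lem}\label{Admissible}
Let $l$ be the minimal number of generators of $D_p$. If $p=2$, assume $r\equiv\sign(D)\bmod2$. Then $r$ is admissible at $p$ in each of the following cases:
\[r\geq\max(l,5);\qquad r\geq l+2;\qquad r=4\ \text{ and }\ l=3.\]
\end{Lem}
\begin{proof}
Write $D=L'/L$. Removing the unimodular Jordan constituent of $L\otimes\Z_p$ leaves a lattice of rank $l$ with discriminant form $D_p$. For $p=2$ the removed constituent has even rank, so $l\equiv\sign(D)\bmod 2$. We can therefore reach rank $r$ by adding planes with form $xy$ and, if $p$ is odd, lines with form $ux^2$, $u\in\Z_p^\times$.

Every $p$-adic quadratic space of dimension at least $5$ is isotropic, and so is every space of dimension $4$ with non-square determinant \cite[IV, Theorem 6]{Se}. This settles the first case. In the second we add at least one plane. In the third $p$ is odd, and we choose $u$ so that the determinant is not a square.
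\end{proof}

Let $R\subset\C$ be the localization of $\Z[e(1/m):p\nmid m]$ at a prime above $p$. It is a discrete valuation ring with uniformizer $p$ and residue field $\F=\overline{\F}_p$. For a $q$-series $f$, or a vector of $q$-series, with coefficients in $\F$, let $\ord(f)$ be the least exponent that occurs, with $\ord(0)=\infty$. If $f$ has coefficients in $R$, then $\ord(f)$ always means the order of its reduction modulo $p$, and $f\equiv0$ means that this reduction is zero.

\section{The Hyperbolic Plane and Torsion of Elliptic Curves}

\noindent
In this section, $k$ is an integer, $P=p^a$ with $a\geq0$, and $U_P$ is the group $(\Z/P\Z)^2$ with $Q(x,y)=xy/P$. We fix an auxiliary level $M\geq3$ prime to $p$ and put $\mathcal G=\SL_2(\Z/M\Z)$.

\begin{Def}
Let $A$ be a discriminant form of $p$-power order and even signature. For a holomorphic function $f\colon\mathbb H\to\C[A]$ and $g\in\SL_2(\Z)$, put $f^g=\rho_A(g)^{-1}(f|_kg)$. We call $f$ an \emph{$R$-integral form of weight $k$, type $A$ and level $M$} if $f^g=f$ for $g\in\Gamma(M)$, and every $f^g$ is meromorphic at $\infty$ with Fourier coefficients in $R$. Its \emph{average order} is
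\[\av(f)=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}\ord(f^g).\]
\end{Def}

Since $T^M\in\Gamma(M)$, the component $f^g_\gamma$ lies in $q^{Q(\gamma)}R(\!(q^{1/M})\!)$.

We now describe forms of type $U_P$ geometrically; see \cite{Ka} and \cite{KM} for the background. Let $Y$ be the moduli scheme over $R$ of elliptic curves with full level $M$ structure of fixed Weil pairing. It is a smooth affine curve with geometrically connected fibers, and $Y(\C)=\Gamma(M)\backslash\mathbb H$. Let $E\to Y$ be the universal curve and $\omega$ its Hodge bundle. The scheme $E[P]$ is finite and locally free over $Y$.

Each $g\in\mathcal G$ gives a level structure on the Tate curve over $R(\!(q^{1/M})\!)$, which we call the cusp $g$. The $P$-torsion of the Tate curve is the disjoint union of the schemes $u^P=q^x$, $0\leq x<P$ \cite[8.7--8.8]{KM}. On the $x$-th of these we put $u=q^{x/P}\zeta$, so that $\zeta^P=1$, and we trivialize $\omega$ by $du/u$. A section $\varphi$ of $\omega^k$ on $E[P]$ then has the expansions
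\begin{equation}\label{Expansion}
\varphi^g_x(\zeta)=\sum_{y=0}^{P-1}\varphi^g_{x,y}\,\zeta^y,\qquad \varphi^g_{x,y}\in q^{xy/P}R(\!(q^{1/M})\!).
\end{equation}
The same holds over $\F$ and over $\C$. We regard $\varphi^g$ as the vector $(\varphi^g_{x,y})$, define $\av(\varphi)$ as above, and omit $g$ from the components when it is the identity.

\begin{Lem}\label{Comparison}
Let $f$ be an $R$-integral form of weight $k$, type $U_P$ and level $M$. There is a section $\varphi\in H^0(E[P],\omega^k)$ with $\varphi^g=f^g$ for all $g\in\mathcal G$.
\end{Lem}
\begin{proof}
For $v\in\C[U_P]$, put $\hat v(x,w)=\sum_yv_{x,y}e(wy/P)$. The formulas for $\rho=\rho_{U_P}$ give
\[\widehat{\rho(T)v}(x,w)=\hat v(x,w+x),\qquad \widehat{\rho(S)v}(x,w)=\hat v(w,-x).\]
Hence $\widehat{\rho(g)v}(x,w)=\hat v((x,w)g)$ for all $g\in\SL_2(\Z)$. Assign the value $\widehat{f(\tau)}(x,w)$ to the point $(x\tau+w)/P$ of $\C/(\Z\tau+\Z)$. By the identity just proved, this defines a holomorphic section $\varphi$ of $\omega^k$ on $E[P](\C)$, whose expansion at the cusp $g$ is $f^g$. It is meromorphic at the cusps, hence algebraic.

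By the $q$-expansion principle \cite[1.6.1--1.6.2]{Ka}, a function on $Y_\C$ whose expansion has coefficients in $R$ is defined over $R$. The same then holds for sections of any vector bundle on $Y$, since such a bundle is a direct summand of a free one. We apply this to the direct image of $\omega^k$ from $E[P]$.
\end{proof}

For the next two statements we work over $\F$, and keep the names $Y$ and $E$. The first is the main step of the paper.

\begin{Lem}\label{Descent}
Let $P>1$ and $0\neq\varphi\in H^0(E[P],\omega^k)$. Assume that $\varphi_x=0$ for all $x$ prime to $p$. Then there exist $0\leq d\leq p-1$ and
\[0\neq\psi\in H^0\big(E[P/p],\omega^{k-(p-1-d)}\big)\]
such that $\ord(\psi^g)\geq\ord(\varphi^g)$ for all $g$. Moreover, every $\varphi_x$ is divisible by $(\zeta^{P/p}-1)^d$.
\end{Lem}
\begin{proof}
Let $\mathrm{Fr}\colon E\to E^{(p)}$ and $V\colon E^{(p)}\to E$ be the Frobenius and the Verschiebung. The group scheme $\ker V$ is the Cartier dual of $\ker\mathrm{Fr}$, so its coordinate ring is the restricted enveloping algebra of $\mathrm{Lie}(E)=\omega^{-1}$ \cite[Exp.\ VII$_{\rm A}$, \S7]{SGA}. Thus there is a section $h$ of $\omega$ on $\ker V$ such that, locally on $Y$,
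\[\mathcal O_{\ker V}=\mathcal O_Y[h]/(h^p-\mathsf A h).\]
Here $\mathsf A\in H^0(Y,\omega^{p-1})$ is the Hasse invariant, and the zero section is given by $h=0$. In this ring, each of $h$ and $\mathsf A-h^{p-1}$ generates the annihilator of the other, since both are non-zero-divisors in $\mathcal O_Y[h]$.

The scheme $E[P]$ is the inverse image of $\ker V$ under the flat map $\mathrm{Fr}\circ[P/p]$. We pull $h$ back to $E[P]$; by flatness, the statement about annihilators remains true there. The zero scheme of $h$ in $E[P]$ is
\[Z=[P/p]^{-1}(\ker\mathrm{Fr}).\]
At every cusp we have $\mathsf A=1$, and $Z$ consists of the components with $p\mid x$.

By assumption $h\varphi$ has zero expansion at one cusp. Since $E[P]$ is flat over the integral curve $Y$, we get $h\varphi=0$. Therefore
\[\varphi=(\mathsf A-h^{p-1})\varphi_1\qquad\text{with}\qquad 0\neq\varphi_1\in H^0(Z,\omega^{k-p+1}).\]
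At every cusp, the expansions of $\varphi_1$ are the $\varphi^g_x$ with $p\mid x$.

Let $I$ be the ideal sheaf of the zero section of $E$, and $J=[P/p]^*I$ that of $E[P/p]$. Then $\ker\mathrm{Fr}$ is defined by $I^p$, and $Z$ by $J^p$. Since $I/I^2=\omega$, flatness gives $J^d/J^{d+1}=\omega^d$ on $E[P/p]$. Let $d\leq p-1$ be maximal such that $\varphi_1$ lies in $(J^d/J^p)\otimes\omega^{k-p+1}$, and let $\psi$ be its class modulo $J^{d+1}$. This is a nonzero section of $\omega^{k-p+1+d}$ on $E[P/p]$.

On the Tate curve, the element $u-1\in I$ maps to $du/u$. Its pullback to the component $x=px'$ is $u^{P/p}q^{-x'}-1=\zeta^{P/p}-1$. Hence
\[\varphi^g_{px'}(\zeta)\equiv(\zeta^{P/p}-1)^d\,\psi^g_{x'}(\zeta)\mod (\zeta^{P/p}-1)^{d+1}.\]
This gives the divisibility. It also shows that the components of $\psi^g$ are $\F_p$-linear combinations of those of $\varphi^g$, which gives the inequality of orders.
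\end{proof}

\begin{Prop}\label{Plane}
Let $0\neq\varphi\in H^0(E[P],\omega^k)$.

(1) We have $\av(\varphi)\leq k/12$.

(2) Assume that $k=0$, $P>1$ and $\ord(\varphi^g)\geq0$ for all $g$. Let $v_{x,y}\in\F$ be the constant term of $\varphi_{x,y}$. Then $v\neq0$, and either $v_{x,y}\neq0$ for some pair with $p\nmid x$, or $v_{x,y+P/p}=v_{x,y}$ for all $x,y$.
\end{Prop}
\begin{proof}
(1) We use induction on $P$. If $P=1$, then $\varphi^{12}/\Delta^k$ is a nonzero regular function on $Y$, so the sum of its orders at the cusps is at most $0$. Each cusp has local parameter $q^{1/M}$ and arises from the same number of elements $g$, and the claim follows.

Let $P>1$, and suppose first that $\varphi_x\neq0$ for some $x$ prime to $p$. For this $x$, the sets $xy/P+\frac1M\Z$, $0\leq y<P$, are disjoint. By \eqref{Expansion} there is no cancellation in the sum $\varphi_x(1)=\sum_y\varphi_{x,y}$, so it is nonzero.

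Consider multiplication by $\varphi$ on the vector bundle $\mathcal O_{E[P]}$ over $Y$. The coefficients of its characteristic polynomial are sections $\sigma_i\in H^0(Y,\omega^{ik})$. As $\zeta-1$ is nilpotent, the roots of this polynomial at the cusp $g$ are the series $\varphi^g_x(1)$, each with multiplicity $P$. Hence $\sigma_i\neq0$ for some $i\geq1$, and $\ord(\sigma_i^g)\geq i\ord(\varphi^g)$ for all $g$. The case $P=1$ gives $i\av(\varphi)\leq\av(\sigma_i)\leq ik/12$.

Otherwise Lemma \ref{Descent} applies, and by induction
\begin{equation}\label{Step}
\av(\varphi)\leq\av(\psi)\leq\frac{k-(p-1-d)}{12}\leq\frac k{12}.
\end{equation}

(2) By Part (1), every $\ord(\varphi^g)$ is $0$, so $v\neq0$. In the first case above, the $\sigma_i$ are regular on the complete curve, hence constant. Then the nonzero root $\varphi_x(1)$ lies in $\F$, so $\sum_yv_{x,y}\neq0$ for this $x$. In the second case, \eqref{Step} forces $d=p-1$. Then $(\zeta^{P/p}-1)\varphi_x=0$ for all $x$, which is the stated periodicity.
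\end{proof}

By Lemma \ref{Comparison}, Proposition \ref{Plane} applies to the reduction of every $R$-integral form $f\not\equiv0$ of type $U_P$.

\section{The Sturm Bound}

\noindent
In this section, we reduce an arbitrary discriminant form to the hyperbolic plane, removing one line at a time.

For $m\geq1$, let $C_m$ be $\Z/2m\Z$ with $Q(x)=x^2/4m$. We have the unary theta series
\[\Theta_m=\sum_{x\in\Z}q^{x^2/4m}e_x\in\mathcal M(\tfrac12,\rho_{C_m}),\qquad
\Theta'=\sum_{x\in\Z}xq^{x^2/8}e_x=\eta^3(e_1-e_3)\in\mathcal M(\tfrac32,\rho_{C_2}).\]
Write $2m=p^bt$ with $p\nmid t$. Then $C_m=(C_m)_p\oplus C_m'$, where the two summands are identified with $\Z/p^b\Z$ and $\Z/t\Z$ by reduction.

\begin{Lem}\label{Contraction}
Assume $t>2p^b$. Let $D=B\oplus(C_m)_p^*$, and let $F\in\mathcal A(k,\rho_D)$ have coefficients in $R$, with $F\not\equiv0$. For $\beta\in B$ and $y\in C_m'$, put
\[G_{\beta,y}=\sum_{x\in\Z,\ x\equiv y\bmod t}F_{\beta,\,x\bmod p^b}\;q^{x^2/4m}.\]
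Then $G\in\mathcal A(k+\frac12,\rho_{B\oplus C_m'})$ and $\ord(G)\geq\ord(F)$. Moreover, for some $y$ we have
\[\ord(F)<\ord(G_{\bullet,y})<\infty.\]
\end{Lem}
\begin{proof}
The form $G$ is obtained from $F\otimes\Theta_m$ by (W2), and the first inequality is clear. Choose $\beta$ and $1\leq x_0\leq p^b$ with $\ord(F_{\beta,x_0})=\ord(F)$, and let $y$ be the class of $x_0$. Every other $x\equiv x_0\bmod t$ satisfies $|x|\geq t-p^b>x_0$. So the leading term coming from $x_0$ is not cancelled, and $\ord(G_{\bullet,y})=\ord(F)+x_0^2/4m$.
\end{proof}

\begin{Thm}\label{Sturm}
Let $k\in\frac12\Z$, and let $r$ be admissible for $D$ at $p$. Let $F\in\mathcal A(k,\rho_D)$ have coefficients in $R$, with $F\not\equiv0$. Then
\[\ord(F)\leq\frac1{12}\left(k-1+\frac r2\right),\]
and the inequality is strict if $r\geq3$.
\end{Thm}
\begin{proof}
Write $D_p=\Lambda'/\Lambda$ with $\Lambda$ isotropic of rank $r$. The space $\Lambda\otimes\Q_p$ contains a hyperbolic plane, so there are isotropic vectors $v_1,v_2\in\Lambda$ with $(v_1,v_2)=P$, a power of $p$. Choose an orthogonal basis $w_1,\dots,w_{r-2}\in\Lambda$ of the complement of this plane. The negative integers are dense in $\Z_p$. Hence, after multiplying $w_i$ by a unit, we may assume $Q(w_i)=-m_i$ with $m_i$ a positive integer. Multiplying $w_i$ further by a large integer prime to $p$, we may assume that $m_i$ satisfies the hypothesis of Lemma \ref{Contraction}.

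These $r$ vectors span a sublattice of $\Lambda$ with discriminant form $U_P\oplus\bigoplus_i(C_{m_i})_p^*$. We replace $F$ by its pullback (W3), which has the same order, and apply Lemma \ref{Contraction} for each $i$. This gives a form
\[G\in\mathcal A(k',\rho_{U_P\oplus D'}),\qquad k'=k-1+\frac r2,\qquad p\nmid|D'|,\]
with coefficients in $R$ and $\ord(G)\geq\ord(F)$. There is $\delta\in D'$ with $G_{\bullet,\delta}\not\equiv0$. If $r\geq3$, the last application of the lemma allows us to choose $\delta$ so that also $\ord(G_{\bullet,\delta})>\ord(F)$.

Suppose that $k'\in\Z$. Then $D'$ has even signature. Let $M\geq3$ be a multiple of its level that is prime to $p$, and put $f=G_{\bullet,\delta}$. By (W1), $f$ is an $R$-integral form of type $U_P$ and level $M$, and each $f^g$ is an $R$-linear combination of the $G_{\bullet,\delta'}$. So $\ord(f^g)\geq\ord(F)$ for all $g$, and Proposition \ref{Plane} gives
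\[\ord(F)\leq\av(f)\leq k'/12.\]
If $r\geq3$, the first inequality is strict by our choice of $\delta$.

Suppose that $k'\notin\Z$. Then $D'$ has odd signature, hence even order, so $p$ is odd. We apply the same argument to $G\otimes\Theta'$ and the element $(\delta,1)$ of $D'\oplus C_2$. The orders increase by $1/8$ and the weight by $3/2$, so the resulting inequality is the same.
\end{proof}

\section{Integrality of Fourier Coefficients}

\noindent
We now apply the Sturm bound in the weight where its right-hand side vanishes.

\begin{Thm}\label{Integrality}
Let $k<0$, and let $F\in\mathcal A(k,\rho_D)$ have integral principal part.

(1) If $2-2k$ is admissible for $D$ at $p$, then all coefficients of $F$ are $p$-integral rational numbers.

(2) All coefficients of $F$ are integers if $k\leq-3/2$ and $D$ is generated by $2-2k$ elements. The same holds if $k=-1$ and $D$ is generated by three elements, or if $k=-1/2$ and $D$ is cyclic.
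\end{Thm}
\begin{proof}
There are no nonzero holomorphic forms of negative weight, so Lemma \ref{Rational} applies. If $F$ is not $p$-integral, there is $e\geq1$ such that $p^eF$ is $p$-integral and nonzero modulo $p$. Its principal part vanishes modulo $p$, so $\ord(p^eF)\geq0$. But $r=2-2k$ is at least $3$, and Theorem \ref{Sturm} gives $\ord(p^eF)<0$. This proves (1).

For (2) we may assume $F\neq0$, so that $2-2k\equiv\sign(D)\bmod2$. By Lemma \ref{Admissible}, $2-2k$ is then admissible at every prime.
\end{proof}

We denote by $U$ the even unimodular lattice of signature $(1,1)$.

\begin{Cor}\label{Products}
Let $L=K\oplus U$ be an even lattice of signature $(2,n)$. Assume that $n\geq5$, or that $n\geq3$ and $K$ contains a nonzero isotropic vector. Then every $F\in\mathcal A(1-\frac n2,\rho_{L'/L})$ with integral principal part has integral coefficients.
\end{Cor}
\begin{proof}
Here $2-2k=n$, and $K\otimes\Z_p$ is isotropic of rank $n$ for every $p$.
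\end{proof}

In particular, for these lattices the assumption $c(\gamma,0)\in\Z$ in Borcherds's theorem \cite[Theorem 13.3]{Bo98} follows from the assumption on the principal part.

Recall that a coefficient $c(n,\ell)$ of a Jacobi form of lattice index is \emph{singular} if $2n<(\ell,\ell)$. For $w\leq0$, the next corollary is the case treated in \cite{SWW}.

\begin{Cor}\label{Jacobi}
Let $K$ be a positive definite even lattice of rank $r\geq1$, and $\phi$ a weakly holomorphic Jacobi form of weight $w\in\Z$ and index $K$ for $\SL_2(\Z)$. Assume that $w\leq0$, or that $w=1$ and $r\geq5$. If the singular coefficients of $\phi$ are integers, then so are all of its coefficients.
\end{Cor}
\begin{proof}
The theta decomposition of $\phi$ is a form of weight $k=w-r/2$ for $(K'/K)^*$. It has the same coefficients, and its principal part consists of the singular ones. The integer $2-2k=r+2-2w$ is admissible at every prime by Lemma \ref{Admissible}.
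\end{proof}

Applying the Sturm bound also in the dual weight, we obtain a substitute for a Miller basis. Any polar term extends to an integral form, at the cost of further polar terms in a range that does not depend on $D$.

\begin{Cor}\label{Miller}
Let $k$ and $D$ be as in Theorem \ref{Integrality}(2), with $2k\equiv\sign(D)\bmod4$. For each $\gamma\in D$ and each negative $m\in Q(\gamma)+\Z$, there is a form in $\mathcal A(k,\rho_D)$ of the shape
\[q^m(e_\gamma+e_{-\gamma})+\sum_{\beta\in D}\ \sum_{n>(k-1)/6}c(\beta,n)q^ne_\beta,\qquad c(\beta,n)\in\Z.\]
\end{Cor}
\begin{proof}
Let $X$ be the lattice of forms in $\mathcal M(2-k,\rho_{D^*})$ with integral coefficients $b(\beta,n)$. It spans that space by \cite{McG}. By Theorem \ref{Sturm} with $r=2-2k$, the map taking an element of $X$ to its coefficients with $0\leq n<(1-k)/6$ is injective modulo every prime. It is therefore a split injection. So there are integers $\lambda_{\beta,n}$ such that
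\[b(\gamma,-m)=\sum_\beta\ \sum_{0\leq n<(1-k)/6}\lambda_{\beta,n}\,b(\beta,n)\]
on the whole space. As $b(\beta,n)=b(-\beta,n)$, the polynomial
\[q^m(e_\gamma+e_{-\gamma})-\sum_{\beta,n}\lambda_{\beta,n}q^{-n}(e_\beta+e_{-\beta})\]
pairs to zero with $\mathcal M(2-k,\rho_{D^*})$. By Borcherds's obstruction theorem \cite[Theorem 3.1]{Bo99}, it is the part with $n\leq0$ of a form in $\mathcal A(k,\rho_D)$. This form is integral by Theorem \ref{Integrality}.
\end{proof}

\section{The $\epsilon$-Condition and Reduced Modular Forms}

\noindent
In this section, we turn to the spaces of \cite{Zh}. Let $\chi=\prod_{p\mid N}\chi_p$ be a primitive quadratic character of conductor $N>1$, and $\epsilon=(\epsilon_p)_{p\mid N}$ a vector of signs. For $k\in\Z$, the space $A^\epsilon(N,k,\chi)$ consists of the weakly holomorphic forms $\sum a(n)q^n$ of weight $k$, level $N$ and character $\chi$ such that $a(n)=0$ whenever $\chi_p(n)=-\epsilon_p$ for some $p\mid N$. Put $s(n)=2^j$, where $j$ is the number of primes dividing both $n$ and $N$.

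By \cite[Theorem 3.3 and Remark 4.2]{Zh}, there is a discriminant form $D$ of order and level $N$ with the following property. Every $f=\sum a(n)q^n\in A^\epsilon(N,k,\chi)$ gives a form $F\in\mathcal A(k,\rho_D)$ with
\begin{equation}\label{Isomorphism}
F_\gamma=\sum_{n\equiv NQ(\gamma)\bmod N}s(n)a(n)q^{n/N},
\end{equation}
and every nonzero $a(n)$ occurs in some component. For each $p\mid N$ we have $D_p=A\oplus B$, where
\begin{itemize}
\item $A=0$ and $|B|=p$, if $p$ is odd;
\item $A=\Z/2\Z$ with $Q(1)=\pm\frac14$, and $B$ is cyclic of order $2$ or $4$, if $p=2$.
\end{itemize}
Each $D_p$ has even signature, and $Q(\gamma)\neq0$ for all $\gamma\neq0$.

\begin{Prop}\label{WeightZero}
Let $D$ be as above and $p$ any prime. If $F\in\mathcal A(0,\rho_D)$ has coefficients in $R$ and $\ord(F)\geq0$, then $F\equiv0$.
\end{Prop}
\begin{proof}
Note that $\ord(F_\gamma)>0$ for $\gamma\neq0$, since $Q(\gamma)\neq0$.

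Suppose first that $p\nmid N$. For $\gamma\neq0$, both $F_\gamma$ and $F_\gamma|_0S$ are $R$-integral forms of type $U_1$ with positive average order, by (W1). By Proposition \ref{Plane}(1), both vanish modulo $p$. But $F_\gamma|_0S$ is a unit multiple of $\sum_\beta e(-(\beta,\gamma))F_\beta$, which is then congruent to $F_0$. So $F\equiv0$.

Now let $p\mid N$, and suppose that $F\not\equiv0$. We construct from $F$ a form of type $U_P$. Choose an odd prime $t\equiv-1\bmod N$, and put $F^*(\tau)=F(t\tau)$. We have
\[\rho_D\begin{pmatrix}a&-b\\-c&d\end{pmatrix}=\rho_{D^*}\begin{pmatrix}a&b\\c&d\end{pmatrix},\]
as one checks on $S$ and $T$. Since $\rho_D$ factors through $\SL_2(\Z/N\Z)$, it follows that $F^*$ transforms with $\rho_{D^*}$ under $\Gamma_0(t)$. Each nontrivial coset in $\Gamma_0(t)\backslash\SL_2(\Z)$ has a representative $g\in\Gamma(N)$, and we can write
\[\begin{pmatrix}t&0\\0&1\end{pmatrix}g=g'\begin{pmatrix}1&j\\0&t\end{pmatrix},\qquad N\mid j,\quad g'\in\SL_2(\Z),\quad g'\equiv-I\bmod N.\]
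Thus $F^*|_0g=F((\tau+j)/t)$, which has coefficients in $R$ and nonnegative order.

Write $D=A\oplus B\oplus D'$, and choose $\delta\in D'$ with $F_{\bullet,\delta}\not\equiv0$. For $b,b'\in B$, put
\[G_{b,b'}(\tau)=\sum_{a\in A}F_{a,b,\delta}(\tau)\,F_{a,b',\delta}(t\tau).\]
By (W1), (W2) and the previous paragraph, $G$ is an $R$-integral form of weight $0$, type $B\oplus B^*$ and level $t|D'|$, with $\ord(G^g)\geq0$ for all $g$. Modulo $p$, its constant term is a multiple of $e_0$. The $a$-th summand of $G_{b,b}$ has order $(1+t)\ord(F_{a,b,\delta})$. When finite, these orders are different for different $a$, because the values $Q(a)$ are. Hence $G\not\equiv0$.

The form $B\oplus B^*$ is the discriminant form of a $\Z_p$-lattice $\Lambda$ with quadratic form $m(x^2-y^2)$. Let $v_1,v_2\in\Lambda$ be primitive vectors on its two isotropic lines, scaled by units so that $(v_1,v_2)=P$ is a power of $p$. They span a lattice with discriminant form $U_P$, in which $(x,y)$ stands for $(xv_1+yv_2)/P$. The image of $\Lambda$ is an isotropic subgroup $H\subset U_P$ with $H^\perp/H=B\oplus B^*\neq0$. Hence $|H|<P$. In particular $P>1$, and $H$ contains no $(x,y)$ with $p\nmid x$. As $v_2$ is primitive, $H$ does not contain $(0,P/p)$ either.

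The pullback of $G$ to $U_P$ is nonzero modulo $p$, and its constant term modulo $p$ is a multiple of $\sum_{h\in H}e_h$. This contradicts Proposition \ref{Plane}(2).
\end{proof}

\begin{Thm}\label{Epsilon}
Let $N>1$, $k\leq0$ and $f=\sum a(n)q^n\in A^\epsilon(N,k,\chi)$. If $s(n)a(n)\in\Z$ for all $n<0$, then $s(n)a(n)\in\Z$ for all $n$.
\end{Thm}
\begin{proof}
The form $F$ in \eqref{Isomorphism} has integral principal part, and $D$ is generated by two elements. For $k<0$, we apply Theorem \ref{Integrality}(2).

Let $k=0$. An element of $\mathcal M(0,\rho_D)$ is a constant invariant vector. By $T$-invariance it is a multiple of $e_0$, and by $S$-invariance it is then zero. So Lemma \ref{Rational} applies. If $F$ were not $p$-integral, a suitable multiple $p^eF$ with $e\geq1$ would contradict Proposition \ref{WeightZero}.
\end{proof}

We recall the canonical bases of \cite[Section 5]{Zh}. A form $s(m)^{-1}q^m+O(q^{m+1})$ in $A^\epsilon(N,k,\chi)$ is \emph{reduced} if none of its other exponents is the leading exponent of a form in that space. Let $k\leq0$, and write $f_m=\sum a_m(n)q^n$ for the reduced forms. The obstruction space consists of the cusp forms in $A^{\epsilon^*}(N,2-k,\chi)$, where $\epsilon_p^*=\chi_p(-1)\epsilon_p$. Let $f_d'=\sum b_d(n)q^n$, $d\in\Sigma$, be its basis of reduced forms. Zhang's question is whether $s(n)a_m(n)$ is always an integer.

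\begin{Cor}\label{Reduced}
The least common denominator of the numbers $s(n)a_m(n)$, $n\in\Z$, equals that of the finitely many numbers $s(d)b_d(-m)$, $d\in\Sigma$. In particular, if $\Sigma$ is empty, or if the cusp forms $s(d)f_d'$ have integral coefficients, then $s(n)a_m(n)\in\Z$ for all $m$ and $n$.
\end{Cor}
\begin{proof}
By \cite[Lemma 5.5]{Zh}, the principal part of $f_m$ involves only $q^m$ and the $q^{-d}$ with $d\in\Sigma$. By \cite[Theorem 4.4]{Zh}, we have $\sum_{n<0}s(n)a_m(n)b_d(-n)=0$. Since $f'_d$ is reduced, this says that $a_m(-d)=-b_d(-m)$. Now apply Theorem \ref{Epsilon} to the integer multiples of $f_m$.
\end{proof}

\begin{Exa}
Let $N=15$ and $k=-1$. As computed in \cite[Section 5]{Zh}, the reduced cusp forms of weight $3$, for all four sign vectors together, are
\[q-3q^4-3q^6+9q^9+\cdots\qquad\text{and}\qquad q^2-3q^3+5q^5-7q^8+\cdots.\]
The classical Sturm bound here is $6$, so both have integral coefficients. Hence $s(n)a_m(n)\in\Z$ for every reduced form of level $15$ and weight $-1$.
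\end{Exa}

\section{Modular Forms with Large Denominators}

\noindent
In this last section, we show that the number $2-2k$ in Theorem \ref{Integrality} cannot be increased when $k$ is even.

\begin{Thm}\label{Sharp}
Let $k<0$ be even, $r\geq3-2k$, and $p$ odd. For even $a\geq2$, let $P=p^a$ and $D=(\Z/P\Z)^r$ with $Q(x)=(x_1^2+\dots+x_r^2)/P$. There exists $F\in\mathcal A(k,\rho_D)$ with integral principal part that has a coefficient of $p$-adic valuation
\[-\frac a2\,(r-2+2k)+C,\]
where $C$ depends only on $p$ and $k$.
\end{Thm}
\begin{proof}
Choose a weakly holomorphic form $H$ of level $1$ and weight $k$ with integral coefficients and leading coefficient $1$, for example a monomial in $E_4$, $E_6$ and $\Delta^{-1}$. Put
\[h(\tau)=H(\tau)\left(\frac{\Delta(\tau)}{\Delta(p\tau)}\right)^m,\quad\text{so that}\quad
h|_kS=p^{12m}H(\tau)\left(\frac{\Delta(\tau)}{\Delta(\tau/p)}\right)^m=\sum_nb(n)q^{n/p}.\]
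We fix $m$ so large that $h$ vanishes at the cusp $0$ of $\Gamma_0(p)$. The first nonzero $b(n)$ is $p^{12m}$.

The form $f(\tau)=h(P\tau/p)$ has weight $k$ on $\Gamma_0(P)$ and integral coefficients. It can have a pole at a cusp $x\in\Q$ only if $p$ divides the denominator of $Px/p$, that is, only if $x$ is equivalent to $\infty$ under $\Gamma_0(P)$.

Since $P$ is an odd square, $\sign(D)=0$ and $\Gamma_0(P)$ fixes $e_0$ \cite[Proposition 4.5]{Sch}. Therefore
\[F=\sum_{g\in\Gamma_0(P)\backslash\SL_2(\Z)}(f|_kg)\,\rho_D(g^{-1})e_0\]
lies in $\mathcal A(k,\rho_D)$. Its principal part is that of $fe_0$, so it is integral.

If $g$ has lower left entry $c$, then $\rho_D(g^{-1})e_0$ is supported on $cD$ \cite[Theorem 4.7]{Sch}. So for $\gamma\notin pD$, only the cosets of $ST^j$, $j\bmod P$, contribute to $F_\gamma$. As $f|_kS=(P/p)^{-k}\sum_nb(n)q^{n/P}$, we obtain
\begin{align*}
F_\gamma&=P^{-r/2}\sum_{j\bmod P}e(-jQ(\gamma))\,(f|_kS)(\tau+j)\\
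&=p^kP^{1-k-r/2}\sum_{n\equiv PQ(\gamma)\bmod P}b(n)q^{n/P}.
\end{align*}
Since $r\geq3$, every residue modulo $p$ is a sum of $r$ squares that are not all zero. By Hensel's lemma, every class modulo $P$ is $PQ(\gamma)$ for some $\gamma\notin pD$. The theorem follows with $C=k+12m$.
\end{proof}

\begin{Rmk}
For odd $p$, the lattices $E_8\otimes\Z_p$ and $\mathrm{II}_{2,10}\otimes\Z_p$ are unimodular with square determinant. So their quadratic forms, and the negatives of these, are equivalent to sums of $8$ and $12$ squares.

Taking $(k,r)=(-2,8)$, we see that Corollary \ref{Jacobi} fails for Jacobi forms of weight $2$ and index $E_8(p^a)$, with $a$ large and even. Taking $(k,r)=(-4,12)$, we see that Corollary \ref{Products} fails for $L=\mathrm{II}_{2,10}(p^a)$, which does not split $U$. The same examples show that the bound in Theorem \ref{Sturm} must grow with $r$: for $r=3-2k$ they give forms of nonnegative order modulo $p$, while the bound is $1/24$.
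\end{Rmk}

Our argument needs a hyperbolic plane over $\Q_p$, and this is the only reason for the restrictions in the weights $-1$ and $-1/2$. We leave the following question open.

\begin{Que*}
Does Theorem \ref{Sturm} remain true for anisotropic lattices $\Lambda$ of rank $2$, $3$ and $4$?
\end{Que*}

\end{document}
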